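# Weber's law beyond mean field: how network structure sets the resolution of quality-sensitive swarms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how finely a honeybee-inspired collective decision model discriminates between two options. Weber's law had been observed numerically for this model in the fully connected case. We prove that it holds at high quality on every undirected network, and we bound the Weber fraction on both sides by the return probability of a random walk, with optimal constants. On $d$-dimensional lattices we obtain the same scaling at every quality in the active phase of the underlying contact process. When the share $u$ of independent discovery is small, the just noticeable relative difference is of order $\sqrt u$ for $d=1$, $u\ln(1/u)$ for $d=2$, and $u$ for $d\ge3$. Mean-field scaling therefore fails in one and two dimensions. Without discovery, the better option takes over the lattice however small its advantage.

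## I. Introduction

Groups of animals or robots often have to choose among options that no single member has compared. Nest-site selection by honeybees is the classic example. Scouts find sites on their own, recruit nestmates, and advertise good sites for longer than poor ones. List, Elsholtz and Seeley turned these ingredients into an agent-based model (the LES model) [1]. Galla derived its mean-field equations [2], and it has since been run on robot swarms [3].

A natural measure of such a system is the smallest quality difference it can detect. Weber's law states that this difference is proportional to the qualities being compared. The law was identified in well-mixed models with cross-inhibition [4,5]. March-Pons, Ferrero and Miguel [6] found it in the LES model by fitting straight lines to mean-field thresholds. They also mapped the model with equal qualities and no discovery onto the contact process, and reported that square-lattice simulations reproduce the mean-field stationary state. Later work has added non-linear inhibition and group interactions [7,8]. To our knowledge, the law has not been derived beyond mean field, and the network dependence of its constant, the Weber fraction, is unknown.

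Two neighboring fields offer partial answers. In population genetics, random walks describe neutral spatial correlations, with a marked dependence on dimension [9]. They also describe selection on general graphs, to first order in its strength [10,11]. A consensus threshold, however, requires a finite change in the frequencies, which is beyond first order.

In probability theory, the LES model without discovery is a multitype contact process. Neuhauser proved that the more fertile type wins when death rates are equal [12], a result later strengthened in [13,14]. Stover noted that it extends to a type that is both strictly more fertile and longer-lived [15]. LES opinions spread at equal rates and differ only in lifetime, so these theorems do not apply.

In this paper we show that one quantity controls the resolution of the swarm: the probability that a random walk, stopped at the rate of independent discovery, ends where it began. We prove this on arbitrary networks at high quality, and on lattices throughout the active phase. The same method proves competitive exclusion for equal birth rates and unequal death rates.

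Section II defines the model. Sections III A and III B treat Weber's law on networks and its finite-size behavior. Sections III C and III D treat lattices, with and without discovery, and Sec. III E covers more than two options. We conclude in Sec. IV. Technical estimates are proved in the Appendix.

## II. Modeling scout-bee-like swarms on networks

We place $N\ge2$ agents on a connected network with weights $W_{ij}=W_{ji}\ge0$ and $W_{ii}=0$. Let $P_{ij}=W_{ij}/\sum_lW_{il}$, and let $\omega_i\propto\sum_lW_{il}$ sum to one. Agent $i$ is uncommitted ($s_i=0$) or committed to an option $\alpha\in\{1,2\}$ of quality $q_\alpha$, with $q_1\le q_2$. The transitions occur in continuous time:

$$
\begin{aligned}
0\to\alpha&\quad\text{at rate }(1-\lambda)\pi_\alpha+\lambda\sum_jP_{ij}\mathbf 1\{s_j=\alpha\},\\
\alpha\to0&\quad\text{at rate }r_\alpha=1/q_\alpha .
\end{aligned}\tag{1}
$$

Here $0<\lambda<1$ is the interdependence, and the discovery probabilities $\pi_\alpha$ are positive except in Sec. III D. The mean-field equations of (1) are those studied in [2,6]. We write

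$$
a=(1-\lambda)(\pi_1+\pi_2),\quad u=\frac a{a+\lambda},\quad \theta_\alpha=\frac{\pi_\alpha}{\pi_1+\pi_2},\quad \delta=\frac{q_2-q_1}{q_2}.\tag{2}
$$

An uncommitted agent thus makes attempts at rate $a+\lambda$. A share $u$ of them are discoveries, and the rest are consultations of a neighbor.

### A. Graphical construction

The dynamics can be built from independent Poisson marks. Arrows from $j$ to $i$ occur at rate $\lambda P_{ij}$, and make $i$ copy $j$ if $i$ is uncommitted. Discovery marks for $\alpha$ occur at rate $a\theta_\alpha$ and commit an uncommitted agent. Abandonment marks at rate $r_2$ erase either opinion. Extra marks at rate $\kappa=r_1-r_2$ erase only opinion 1.

Every mark preserves the order $1<0<2$, and the extra marks can only raise a state. The process is therefore monotone in its initial condition and in $\kappa$, as observed for the multitype contact process in [15]. We call the process without extra marks *neutral*.

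### B. Just noticeable difference

Let $f_\alpha=\sum_i\omega_i\Pr(s_i=\alpha)$ in the stationary state. On regular networks these are the usual mean frequencies. We use the consensus parameter $Q_x$ of [6], and define

$$
Q_x=f_2-xf_1,\qquad X=x\,\pi_1/\pi_2 .\tag{3}
$$

Equal qualities give $f_\alpha\propto\theta_\alpha$, so $X$ is the factor by which quality must improve the odds of option 2. We assume $X>1$, since otherwise any quality difference suffices. At fixed $q_2$, the function $Q_x$ is nondecreasing in $\delta$. The just noticeable relative difference is $\delta^*=\inf\{\delta:Q_x>0\}$.

Finally, consider a random walk with transition matrix $P$ that stops with probability $u$ before each step. Its endpoint has transition matrix $\mathcal R$ and return probabilities $R_i$:

$$
\mathcal R=u\,[\,1-(1-u)P\,]^{-1},\qquad R_i=\mathcal R_{ii}.\tag{4}
$$

## III. Results

### A. Weber's law on arbitrary networks

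Our first result is the following. *On every network, $\delta^*$ converges to a limit $w\in(0,1)$ as $q_2\to\infty$ at fixed $\lambda,\pi_\alpha,x$, and*

$$
\Big(1-\frac1X\Big)\min_iR_i\;\le\;w\;\le\;(X-1)\max_iR_i .\tag{5}
$$

*At finite $q_2$, these bounds hold for $\delta^*$ up to an error $O(1/q_2)$ whose constant does not depend on the network.*

The limit is Weber's law: $q_2-q_1\simeq wq_2$ at threshold. Measured against the mean quality, as in [6], the fraction is $2w/(2-w)$. For symmetric discovery and a two-thirds majority ($x=2$) on a vertex-transitive network, Eq. (5) reads $R/2\le w\le R$.

To derive it, we first eliminate the uncommitted state. For $\sigma\in\{0,1\}^N$, set

$$
g_i=u\theta_1+(1-u)(P\sigma)_i,\qquad b_i=\sigma_i(1-g_i).
$$

Let $\mathcal L$ generate the dynamics in which $\sigma_i$ flips at rate $\nu_i=b_i+(1-\delta)(1-\sigma_i)g_i$. This is a biased voter model with mutation. Appendix 1 constructs a random $\sigma$ with $\sigma_i=\mathbf 1\{s_i=1\}$ at every committed agent, such that

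$$
|\mathbb E\,\mathcal LF|\le B\varepsilon,\qquad f_0\le\varepsilon,\qquad \varepsilon=\frac{3}{aq_1}.\tag{6}
$$

This holds for every $F$ that changes by at most $B\omega_i$ when $\sigma_i$ flips.

Write $\langle v,v'\rangle=\sum_i\omega_iv_iv_i'$ and $h=\sigma-\theta_1$. The matrix $\mathcal R$ is stochastic and self-adjoint for this product. Direct substitution gives

$$
\mathcal Lh=-(1-\delta)u\,\mathcal R^{-1}h-\delta b,\qquad \nu=2b+\mathcal Lh .
$$

Put $n=\mathbb E\langle1,\sigma\rangle$ and $\bar b=\mathbb E\langle1,b\rangle$. Applying Eq. (6) to $F=\langle1,h\rangle$ yields

$$
\delta\bar b=(1-\delta)u(\theta_1-n)+O(\varepsilon).\tag{7}
$$

The key step is to apply it also to $F=\langle h,\mathcal Rh\rangle-\sum_i\omega_iR_ih_i$, for which $B=4$. Since $\mathcal L\langle h,\mathcal Rh\rangle=2\langle\mathcal Lh,\mathcal Rh\rangle+\sum_i\omega_iR_i\nu_i$, we have

$$
\tfrac12\mathcal LF=-(1-\delta)u\langle h,h\rangle-\delta\langle b,\mathcal Rh\rangle+\sum_i\omega_iR_ib_i .
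$$

Define the weighted averages

$$
R_*=\frac{\mathbb E\sum_i\omega_iR_ib_i}{\bar b}\in[\min R_i,\max R_i],\qquad m=\frac{\mathbb E\langle b,\mathcal R\sigma\rangle}{\bar b}\in[0,1].
$$

Because $\sigma_i^2=\sigma_i$, the mean of $\langle h,h\rangle$ is $\theta_2n+\theta_1(\theta_1-n)$. Hence

$$
R_*\bar b=(1-\delta)u\,[\theta_2n+\theta_1(\theta_1-n)]+\delta\bar b\,(m-\theta_1)+O(\varepsilon).\tag{8}
$$

We multiply by $\delta$, eliminate $\delta\bar b$ with Eq. (7), and replace $n$ and $1-n$ by $f_1$ and $f_2$ at a cost $O(f_0)$. The result is

$$
(R_*-\delta m)(\theta_1f_2-\theta_2f_1)=\delta\,\theta_2f_1+O\!\Big(\frac{\varepsilon}{u(1-\delta)}\Big),\tag{9}
$$

with a universal error constant. No moment closure is involved: all unknown correlations enter through $m$ and $R_*$, whose ranges are known.

To control the error we need $\delta^*$ to stay away from 1. Inserting $\bar b\ge u\theta_2n$ in Eq. (7) at $\delta=1-1/(2X)$ gives $f_2\ge2xf_1-O(1/q_2)$. So $\delta^*\le1-1/(2X)$ for large $q_2$, uniformly in the network. At $\delta^*$ we have $f_2=xf_1$ and $f_1=(1-f_0)/(1+x)$, and Eq. (9) becomes

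$$
\delta^*=\frac{(X-1)R_*}{1+m(X-1)}+O(1/q_2).\tag{10}
$$

The extreme values $m=1$ and $m=0$ give the two bounds.

It remains to see that $\delta^*$ converges. By Eq. (6), at fixed $\delta$ the law of $\sigma$ tends to the unique stationary law of $\mathcal L$. The limit of $Q_x$ is a rational, nondecreasing function of $\delta$. It is negative at $0$ and positive at $1-1/(2X)$, so it has a single zero $w$. Monotonicity then gives $\delta^*\to w$.

### B. Finite size effects and solvable cases

The spectral decomposition of $\mathcal R$ gives $R_i\ge\omega_i$. On a regular network, therefore, $w\ge(1-1/X)/N$ however rare discoveries are. On the complete graph,

$$
R=\frac1N+\frac{u(N-1)^2}{N(N-u)},
$$

so $w$ is of order $u+1/N$. Reducing discovery stops paying off when $u$ reaches $1/N$.

Neither constant in Eq. (5) can be improved. As $u\to1$ the agents become independent, $R_i\to1$, and $w\to1-1/X$. On a large complete graph, the density of $\sigma$ is a birth–death chain that concentrates at the unique zero of its drift. Then $R\to u$ and $m\to u+(1-u)/(1+x)$ at threshold. Taking $u\to0$ and $x\to\infty$ at fixed $X$ approaches the upper constant.

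The ring with $\pi_1=\pi_2$ can be solved exactly. Its flip rates satisfy detailed balance for an Ising chain with coupling $K_0$ and field $H$, where $e^{-4K_0}=u/(2-u)$ and $e^{2H}=q_2/q_1$. For $N\to\infty$ the magnetization is $f_2-f_1=\sinh H/(\sinh^2H+e^{-4K_0})^{1/2}$. The high-quality threshold is thus

$$
\frac{q_2-q_1}{\sqrt{q_1q_2}}=\frac{x-1}{\sqrt x}\,R,\qquad R=\sqrt{\frac u{2-u}} .\tag{11}
$$

### C. Lattices in the active phase

The error in Eq. (10) is not uniform as $u\to0$. In that regime, at fixed quality, uncommitted agents matter and the background is a contact process. We now treat it on $\mathbb Z^d$ with nearest-neighbor interactions.

Let $\tilde\lambda_c$ be the critical total birth rate of the contact process with unit death rate. The standard asymptotics of the lattice Green function show that $R$ is of order $aG$ for small $a$, where

$$
G=a^{-1/2}\ \ (d=1),\qquad G=\ln(1/a)\ \ (d=2),\qquad G=1\ \ (d\ge3).\tag{12}
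$$

Our second result is the following. *Fix $d,\lambda,q_2,\theta_1,x$ with $\lambda q_2>\tilde\lambda_c$ and $X>1$. There are constants $c,C>0$ such that, for all small $a$ and in every stationary state,*

$$
Q_x<0\ \text{ if }\ \delta\le c\,aG,\qquad Q_x>0\ \text{ if }\ \delta\ge C\,aG.\tag{13}
$$

Thus $\delta^*$ is of order $\sqrt u$, $u\ln(1/u)$ and $u$ for $d=1$, $d=2$ and $d\ge3$. Mean-field theory predicts order $u$. The agreement between square-lattice simulations and mean field reported in [6] cannot persist as $u\to0$, although the discrepancy grows only logarithmically.

#### 1. Comparison with the neutral process

Fix $r_*>r_2$ with $\lambda/r_*>\tilde\lambda_c$. By monotonicity we may assume $r_1\le r_*$, so that $\delta$ and $\kappa$ are comparable. The lowest and highest stationary laws are translation invariant and enclose all others, so we consider only translation-invariant laws. From here on, $c$ and $C$ are positive constants, independent of $a$ and $\kappa$, that may change from line to line.

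Let $\varphi_t(s)$ be the probability that the neutral process, started from $s$, has opinion 1 at the origin at time $t$. Let $s^y$ be $s$ with site $y$ made uncommitted, and let $k(s,s')$ be the neutral transition rates. Define

$$
\begin{aligned}
I_t(s)&=\sum_{y:\,s_y=1}[\varphi_t(s)-\varphi_t(s^y)]\ge0,\\
\Gamma_t(s)&=\sum_{s'}k(s,s')[\varphi_t(s')-\varphi_t(s)]^2 .
\end{aligned}\tag{14}
$$

These measure the response to quality and the strength of the noise.

We interpolate between the true process $s(v)$ and the neutral one by the standard device of differentiating $\mathbb E\,\Psi(\varphi_{T-v}(s(v)))$ in $v$. This is legitimate for $\Psi$ with a Lipschitz derivative, because the single-site variations of $\varphi_t$ are summable (Appendix 3). With $t=T-v$, $\varphi=\varphi_t(s)$ and $\varphi'=\varphi_t(s')$, the derivative is the mean of

$$
\sum_{s'}k(s,s')\big[\Psi(\varphi')-\Psi(\varphi)-\Psi'(\varphi)(\varphi'-\varphi)\big]-\kappa\sum_{y:\,s_y=1}\big[\Psi(\varphi)-\Psi(\varphi_t(s^y))\big].\tag{15}
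$$

The choices $\Psi(z)=z$, $z^2$ and $(z-\beta)_+^2$ give, in turn,

$$
\kappa\int_0^T\mathbb EI_t\,dt=\mathbb E\varphi_T(s(0))-f_1(T)\le1,\tag{16}
$$

$$
\int_0^T\mathbb E\Gamma_t\,dt\le1+2\kappa\int_0^T\mathbb EI_t\,dt\le3,\tag{17}
$$

$$
\mathbb E\Psi\big(\varphi_{t_0}(s(T-t_0))\big)\le\mathbb E\Psi\big(\varphi_T(s(0))\big)+\int_{t_0}^T\mathbb E\Gamma_t\,dt .\tag{18}
$$

The integrands are evaluated at $s(T-t)$. From now on $\Psi(z)=(z-\beta)_+^2$.

#### 2. Contacts between opinions

Let $J$ be the probability that the origin holds opinion 1 and has a neighbor holding opinion 2. Let $M(\ell)$ be the probability that both opinions occur in $B(\ell)=[-\ell,\ell]^d$. A subscript $v$ on either denotes time. Let $\rho>0$ be the survival probability of the contact process with rates $\lambda$ and $r_2$, and let $\rho_a$ be the stationary committed density of the neutral process.

Appendices 2–4 prove the following estimates for $t,\ell\ge1$:

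$$
|\varphi_t-\theta_1\rho_a|\le Ce^{-cat},\qquad \rho_a\downarrow\rho\ \text{ as }a\to0,\tag{19}
$$

$$
\mathbb EI_t\ge cJ,\qquad \mathbb E\Gamma_t\ge cJ\,t^{-d/2}\qquad(2\le t\le c/a),\tag{20}
$$

$$
M_v(\ell)\le C\ell^d\int_v^{v+C\ell}J_{v'}\,dv',\tag{21}
$$

$$
f_1\le M(Ct)+\frac{4\,\mathbb E\Psi(\varphi_t)}{(\rho-\beta)^2}+\frac{C(at+e^{-ct})}{\rho-\beta}\qquad(0<\beta<\rho).\tag{22}
$$

They also give $I_t\le1$ and, in the stationary state, upper bounds that match Eq. (20):

$$
\mathbb EI_t\le C(J+a+e^{-ct}),\qquad \mathbb E\Gamma_t\le Ct^{-d/2}(J+a+e^{-ct}).\tag{23}
$$

#### 3. Consensus threshold

Consider the stationary state. Equations (16), (17) and (20) bound the density of contacts in two ways:

$$
J\le Ca/\kappa,\qquad J\le C/G.\tag{24}
$$

The threshold is where these bounds cross.

For consensus, take $\beta=(1+\theta_1)\rho/2$ and $T=A/a$. By Eq. (19), a large constant $A$ makes $\Psi(\varphi_T)=0$ for small $a$. Equations (18) and (23) then give $\mathbb E\Psi(\varphi_{t_0})\le CG(J+a)+Ce^{-ct_0}$. With Eqs. (21), (22) and (24), this yields

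$$
f_1\le Ct_0^{d+1}\,\frac{aG}\kappa+Ce^{-ct_0}.
$$

Monotonicity gives $f_2\ge\theta_2\rho$. Fix $t_0$ so that the last term is below $\theta_2\rho/(3x)$. Then $Q_x>0$ once $\kappa$ is a large enough multiple of $aG$.

For the converse, take again $T=A/a$ with $A\ge1$. Equations (23) and (24), together with $aG\le1$, give $\int_0^T\mathbb EI_t\,dt\le CA/(aG)$. By Eqs. (16) and (19),

$$
f_1\ge\theta_1\rho_a-Ce^{-cA}-CA\,\frac\kappa{aG}.
$$

The extra marks only shrink the committed set, so $f_1+f_2\le\rho_a$. Therefore

$$
Q_x\le\rho_a(\theta_2-x\theta_1)+Ce^{-cA}+CA\,\frac\kappa{aG}.
$$

The first term is at most $-\rho\,\theta_2(X-1)<0$. Choosing $A$ large and then $\kappa/(aG)$ small gives $Q_x<0$. This proves Eq. (13).

### D. Competitive exclusion in the fully interdependent limit

We now set $a=0$. Our third result is the following. *Let $q_1<q_2$ and $\lambda q_2>\tilde\lambda_c$. Start from any translation-invariant law on $\mathbb Z^d$ under which opinion 2 is almost surely present. Then $f_1\to0$, and the process converges to the upper invariant measure of the contact process of opinion 2.*

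By monotonicity we may assume $r_1\le r_*$ and give opinion 1 to every initially uncommitted agent. Equations (16) and (20) show that $\int_0^\infty J_v\,dv<\infty$. By Eq. (21), $M_v(\ell)\to0$ for each $\ell$.

In place of Eq. (23), Appendix 4 gives, for every $K\ge1$,

$$
\mathbb E\Gamma_t\le Ct^{-d/2}\big[K^{2d}M(CK)+e^{-cK}+e^{-ct}\big].\tag{25}
$$

We take $K=\lceil C\ln t\rceil$ and use Eq. (21). For large $t_0$, uniformly in $T$,

$$
\int_{t_0}^T\mathbb E\Gamma_t\,dt\le C\int_{t_0}^T\Big[\frac{(\ln t)^{3d}}{\sqrt t}\int_{T-t}^{T-t+C\ln t}J_v\,dv+\frac1{t^2}\Big]dt\le C_\kappa\frac{(\ln t_0)^{3d+1}}{\sqrt{t_0}} .
$$

The last step exchanges the integrals. For each $v$, the contributing values of $t$ lie in an interval $[t',t'+C\ln t']$ with $t'\ge t_0$.

Next we bound the initial term in Eq. (18). As all agents start committed, Appendix 3 gives $\varphi_T(s(0))=\sum_yp_T(y)\mathbf 1\{s_y(0)=1\}$. The kernel $p_T$ satisfies $\sum_yp_T(y)\downarrow\rho$ and $p_T\ge p_{T-1}*p_1$, with $p_1>0$ everywhere.

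Let $c_\ell=\min_{B(\ell)}p_1$. Let $\epsilon_\ell$ be the initial probability that $B(\ell)$ contains no opinion 2, so that $\epsilon_\ell\to0$. By Markov's inequality, except with probability $2\epsilon_\ell$, at least half the mass of $p_{T-1}$ lies within distance $\ell$ of an opinion 2. In that case $\varphi_T\le\rho-c_\ell\rho/2+o(1)$, and in any case $\varphi_T\le\rho+o(1)$.

With $\beta=\rho(1-c_\ell/4)$ we obtain $\limsup_T\mathbb E\Psi(\varphi_T)\le2\epsilon_\ell(\rho-\beta)^2$. We insert these bounds in Eqs. (18) and (22), and let $T\to\infty$ and then $t_0\to\infty$. This gives $\limsup f_1\le8\epsilon_\ell$ for every $\ell$, so $f_1\to0$.

Finally, fix a finite set $S$ and a duration $t$. As $v\to\infty$, the probability that an opinion 1 at time $v$ can reach $S$ by time $v+t$ vanishes. By contact-process duality, $S$ is then uncommitted at time $v+t$ exactly when the dual set $\xi_t^S$ is uncommitted at time $v$. By Eqs. (A3) and (A4), this probability tends to $\Pr(\xi^S\text{ dies out})$ as $t\to\infty$, uniformly in $v$. These probabilities characterize the upper invariant measure. The original process lies between the one just studied and the one started from all 2's, so it has the same limit.

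### E. Multiple sites

The sufficient conditions for consensus extend to $k$ options with a unique best one. Merge the inferior options into a single opinion, with quality $q_{k-1}$ and discovery probability $\sum_{\alpha<k}\pi_\alpha$. The true process differs from this binary one only by additional removals of the inferior opinion. By monotonicity, $Q_x>0$ in the binary model implies $f_k>x\sum_{\alpha<k}f_\alpha$. The exclusion result of Sec. III D extends in the same way.

## IV. Conclusions

We have shown that Weber's law holds for the LES model at high quality on every undirected network. The Weber fraction is set by the return probability of a stopped random walk. Intuitively, an agent whose neighbors mostly echo its own earlier opinion performs few useful comparisons. Small swarms and low-dimensional swarms lose resolution for this same reason.

On lattices, the same quantity gives the threshold up to constants throughout the active phase. Arbitrarily fine discrimination requires rare discovery, but no tuning of $\lambda$ to the absorbing transition.

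Our results concern the continuous-time model and do not estimate decision times. The constants in Eq. (13) are not controlled as $\lambda q_2\downarrow\tilde\lambda_c$, and the crossover to critical behavior remains open.

## Appendix

### 1. Elimination of the uncommitted state

When agent $i$ abandons its opinion, we draw its next attempt in advance. If it is a discovery, $\sigma_i$ takes the value of the discovered option. If it is a consultation of $j$, then $\sigma_i$ takes the current value of $\sigma_j$. When $i$ actually recommits, we reset $\sigma_i$ to its true opinion, and call any resulting change a *correction*. We take this enlarged finite chain in a stationary state.

Balancing commitments against abandonments gives $af_0\le r_1$. A correction requires that the consulted agent be uncommitted when $i$ abandons, or that it abandon before the attempt takes place. Since $\omega P=\omega$, the $\omega$-averaged rate of corrections is at most $r_1[f_0+r_1/(a+\lambda)]$.

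Apart from corrections, $\sigma_i$ flips at rate $r_1\nu_i\mathbf 1\{s_i\ne0\}$, with $\nu_i\le1$. Stationarity of $\mathbb EF$ therefore gives $|\mathbb E\mathcal LF|\le B(2f_0+r_1/a)\le B\varepsilon$, which is Eq. (6).

### 2. Contact process estimates

Let $\xi_t^A$ be the contact process started from $A$, with total birth rate $\lambda$ and death rate $r=r_2$ or $r_*$. We use three known facts. First, by Theorem I.2.30 of [16], uniformly in $A$,

$$
\Pr(\xi^A\text{ dies out})\le e^{-c|A|},\qquad \Pr(\xi_t^A\ne\emptyset,\ \xi^A\text{ dies out})\le Ce^{-ct}.\tag{A1}
$$

Second, by path counting,

$$
\Pr(\text{arrows lead from the origin out of }B(\ell)\text{ within time }t)\le e^{Ct-c\ell}.\tag{A2}
$$

Third, by the shape theorem ([17]; Theorem 3 of [18]), almost surely on survival $\xi_t^{\{0\}}$ and $\xi_t^{\mathbb Z^d}$ agree in $B(ct)$ for all large $t$.

A set of $j$ particles dies out with probability at least $[r/(r+\lambda)]^j$. Together with Eq. (A1) and Jensen's inequality, this gives, for each fixed $c_0>0$,

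$$
\mathbb E\big[e^{-c_0|\xi_t^A|};\,\xi_t^A\ne\emptyset\big]\le Ce^{-c(|A|+t)}.\tag{A3}
$$

*Uncommitted regions.* Add inert marks so that abandonment, extra and inert marks have total rate $r_*$. Call a path *open* if it follows arrows and avoids all these marks. An open path from a committed agent or a discovery mark visits only committed agents.

In the stationary case, backward open paths that continue forever almost surely meet a discovery mark. In Sec. III D, backward paths that reach time zero meet a committed agent. In both cases Eq. (A1) gives

$$
\Pr(s\equiv0\text{ on }A)\le e^{-c|A|}.\tag{A4}
$$

*Proof of Eq. (21).* It suffices to treat large $\ell$. Suppose $y,z\in B(\ell)$ hold different opinions at time $v$. By Harris's inequality, the open paths from both survive with probability at least $c$. By the shape theorem and Eqs. (A1) and (A2), with probability at least $c$ they reach a common site at time $v+C\ell$ without leaving $B(C\ell)$.

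The opinion must then change along one of the two paths. This can happen only at an arrow between neighbors holding opposite opinions. After the first such contact in the box, both agents keep their opinions for a unit time with probability at least $e^{-2r_*}$. The expected total duration of contacts in the space-time box is thus at least $cM_v(\ell)$. It is also at most $C\ell^d\int J$, which proves Eq. (21).

*Uncommitted regions near both opinions.* In the stationary state we need the sharper bound

$$
\Pr\big(s\equiv0\text{ on }A,\text{ both opinions in }B(\ell)\big)\le C(J+a)\,\ell^{d+1}e^{-c|A|}.\tag{A5}
$$

For empty $A$ this is Eq. (21). Otherwise the backward open paths from $A$ must die out. Let $E_n$ be the event that they do so at a backward time in $(n-1,n]$. By Eq. (A1), $\Pr(E_n)\le Ce^{-c(|A|+n)}$.

Let $B(\ell_n)$ be the smallest box containing all sites from which arrows reach $B(\ell)$ during the last $n$ time units. By Eq. (A2), $\mathbb E\ell_n^p\le C_p(\ell+n)^p$. If both opinions are now in $B(\ell)$, then either both were in $B(\ell_n)$ at time $-n$, or this box has since received a discovery mark.

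The configuration at time $-n$ and the discovery marks are independent of $E_n$ and $\ell_n$. By Eq. (21), the conditional probability of these alternatives is at most $C(J+a)(\ell_n+n)^{d+1}$. The Cauchy–Schwarz inequality and a sum over $n$ give Eq. (A5).

### 3. The list of ancestors

We use Neuhauser's ancestor duality [12,13], with one added rule for discovery. Read the marks of the neutral process backward from the origin, and call the backward time *depth*. Start with a list containing only the origin, and a terminal value $0$. Then:

- An abandonment mark at an entry deletes it.
- An arrow from $z$ to an entry inserts $z$ just after it. Only the first copy of a repeated site is kept.
- A discovery mark for $\alpha$ at an entry deletes all later entries and sets the terminal value to $\alpha$.

Let $L_t$ be the list at depth $t$. Its *value* in a configuration $s$ is the opinion of its first committed entry, or the terminal value if there is none. Induction over the marks shows that $\varphi_t(s)$ is the probability that this value is 1. In particular, the single-site variations of $\varphi_t$ sum to at most $\mathbb E|L_t|<\infty$.

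Let $L_t^0$ be the list obtained by ignoring discoveries. Its entries form a contact process with death rate $r_2$. Two properties follow from the rules.

(i) $L_{t+n}^0$ is obtained from $L_t^0$ by replacing each entry with the list it generates, and deleting repetitions.

(ii) $L_t$ is a prefix of $L_t^0$. If they differ, there is a discovery mark on the $i$th entry of some $L_v^0$ such that $L_t$ is the discovery-free evolution of those first $i$ entries. Such marks occur at rate $a$ for each $i$.

*Lifetime.* In a unit interval, with probability at least $ca$, the first entry receives only a discovery mark followed by an abandonment mark. This empties the list. Combining this with (ii) and Eq. (A1),

$$
\Pr(L_t\ne\emptyset)\le Ce^{-cat},\qquad \Pr(L_t=\emptyset\ne L_t^0)\le at\sum_ie^{-ci}\le Cat.\tag{A6}
$$

The list ever meets a discovery mark with probability $\rho_a=1-\mathbb E\exp(-a\int_0^\infty|L_t^0|dt)$, which decreases to $\rho$ as $a\to0$. Its final terminal value is 1 with probability $\theta_1\rho_a$. This proves Eq. (19).

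*Position of the first entry.* Let $Y_t$ be the first entry of $L_t^0$, and let $p_t(y)=\Pr(L_t\ne\emptyset,\,Y_t=y)$. We claim that

$$
p_t(y)\le Ct^{-d/2}\quad(t\ge1),\qquad \sum_yp_t(y)^2\ge ct^{-d/2}\quad(1\le t\le c/a).\tag{A7}
$$

We recall the renewal construction of [12,19]. At depth 1, test whether the discovery-free list generated by $Y_1$ survives forever. If it dies, repeat the test with the current first entry at the next integer depth. Each test succeeds with probability $\rho$, and failed tests have exponential tails by Eq. (A1).

The event that a test starts at a given site and depth depends only on earlier marks, and its success only on later ones. By (i), conditioned on survival, the path $Y$ therefore splits into independent, identically distributed pieces. Their durations and diameters have exponential tails, and their displacements are symmetric. Doob's inequality gives $\mathbb E[|Y_t|^2\mid\text{survival}]\le Ct$.

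Except with probability $Ce^{-ct}$, at least $ct$ pieces of duration 1 are completed by depth $t$. Condition on all durations and on the other pieces. The displacements of these unit pieces are then independent, with a common law charging all of $\mathbb Z^d$. The standard bound $Cn^{-d/2}$ on the point probabilities of such a sum of $n$ steps [20, P7.6], together with Eq. (A1), gives the first claim.

By Chebyshev's inequality and Eq. (A6), $p_t$ puts mass at least $\rho/2$ in $B(C\sqrt t)$ when $t\le c/a$. The Cauchy–Schwarz inequality gives the second claim. For $a=0$, property (i) also gives $p_T\ge p_{T-1}*p_1$.

*Spread of the leading entries.* Let $\varrho_j$ be one plus the largest distance from $Y_t$ to any of the first $j$ entries of $L_t^0$. Set $\varrho_j=0$ if the list is empty. Uniformly in $t$,

$$
\Pr(\varrho_j>CK)\le Ce^{-cK}\qquad(K\ge j).\tag{A8}
$$

To see this, take $n=C_0K$ with $C_0$ large. For $t\le n$, use Eq. (A2). For $t>n$, consider the first $K$ entries of $L_{t-n}^0$, or all of them if there are fewer. By Eqs. (A1)–(A3), the following hold except with probability $Ce^{-cK}$:

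- If there are $K$ such entries, at least one generates a nonempty list at depth $t$.
- Each generated list is empty or has at least $K$ entries.
- Each generated list lies within distance $Cn$ of its source.

By (i), $L_t^0$ is then empty or begins with the first nonempty generated list. This proves Eq. (A8).

### 4. Response and noise estimates

Here $s$ has a translation-invariant law satisfying Eq. (A4), and is independent of the list.

*Lower bounds.* Suppose $s_y=1$ and $s_z=2$ for a neighbor $z$ of $y$. Suppose $L_{t-1}$ begins with $y$. With probability at least $c$, the only mark acting on $y$ or $z$ in the next unit of depth is an arrow from $z$ to $y$. Then $L_t$ begins with $(y,z)$, so

$$
\varphi_t(s)-\varphi_t(s^y)\ge c\,p_{t-1}(y).
$$

Summing this bound, and its square, over $y$ and using Eqs. (A6) and (A7) gives Eq. (20).

*Upper bounds.* Let $j^*$ be the position of the second committed entry of $L_t$, with $j^*=\infty$ if there are fewer than two. Set $\varrho=\varrho_{\min(j^*,|L_t|)}$, and $\varrho=0$ for an empty list. By Eqs. (A4) and (A8), $\varrho$ has exponential tails, uniformly in $t$.

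A change at one site can alter the value of the list only if that site lies within distance $\varrho$ of $Y_t$. Let $\mathcal P$ be the event that some allowed abandonment or recruitment alters the value, and set $U_t=\mathbb E[\varrho^{2d};\mathcal P]$. Only the removal of the first committed entry contributes to $I_t$. Hence $I_t\le1$ and $\mathbb EI_t\le U_t$.

To bound $\Gamma_t$, bound each squared difference by the probability that the transition alters the values of two independent lists $L_t,L_t'$. At the cost of a factor 2, assume $\varrho\ge\varrho'$. At most $C\varrho^d$ sites can alter both values, and none can unless $|Y_t-Y_t'|\le2\varrho$. Since $L_t'$ is independent of $(L_t,s)$, Eq. (A7) bounds the conditional probability of this last event by $C\varrho^dt^{-d/2}$. Discoveries have rate $a$, and the other transitions have bounded rates. Therefore

$$
\mathbb E\Gamma_t\le Ct^{-d/2}\big(U_t+a\,\mathbb E\varrho^{2d}\big)\le Ct^{-d/2}(U_t+a).\tag{A9}
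$$

It remains to bound $U_t$. Consider first $j^*=\infty$. Given the list, this event has probability at most $Ce^{-c|L_t|}$ by Eq. (A4). Use (ii) to decompose according to the last discovery mark on the list. The first $i$ entries at depth $v$ generate a list whose diameter has $p$th moment at most $C_p(i+t-v)^p$, by Eqs. (A2) and (A8). The Cauchy–Schwarz inequality and Eq. (A3) give

$$
\mathbb E[\varrho^{2d};\,j^*=\infty]\le Ce^{-ct}+Ca\int_0^t\sum_{i\ge1}(i+t-v)^{2d}e^{-c(i+t-v)}dv\le C(e^{-ct}+a).\tag{A10}
$$

Now let $j^*=j<\infty$. Then $j-2$ of the first $j-1$ entries are uncommitted. Moreover, $\mathcal P$ requires both opinions within distance $\varrho_j$ of $Y_t$. Indeed, if only one is present, an abandonment leaves a second entry with that opinion, and a recruitment can only copy it.

In the stationary state, Eqs. (A5) and (A8) therefore give

$$
\mathbb E[\varrho^{2d};\,\mathcal P,\ j^*<\infty]\le C(J+a)\sum_jj\,e^{-cj}\,\mathbb E\varrho_j^{3d+1}\le C(J+a).
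$$

With Eqs. (A9) and (A10), this proves Eq. (23). Without stationarity, we split according to whether $\varrho\le CK$. The same expectation is then at most $CK^{2d}M(CK)+Ce^{-cK}$, which proves Eq. (25).

*Proof of Eq. (22).* We have $f_1\le M(Ct)+\Pr(\text{no opinion 2 in }B(Ct))$. On the latter event, the list has value 1 whenever it lies in $B(Ct)$ and has a committed entry. Hence $\varphi_t(s)\ge\rho-Z(s)$, where $Z\ge0$ and $\mathbb EZ\le C(at+e^{-ct})$ by Eqs. (A2), (A6) and (A10). On this event, either $Z\ge(\rho-\beta)/2$ or $\Psi(\varphi_t)\ge(\rho-\beta)^2/4$. Markov's inequality gives Eq. (22).
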